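\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[K-energy far from the anticanonical class]{K-energy on group compactifications far from the anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the K-energy on a polarized compactification of a reductive group. We show that its properness is equivalent to a barycentre condition, provided that certain integrals along segments of the moment polytope are nonnegative. This contains the criteria of Li--Zhou--Zhu and of Delcroix for such manifolds, and it does not require the polarization to be near the anticanonical class. As an application, for large $m$ the group $Sp_{2m}(\mathbb C)$ has a non-Fano compactification of Picard number $\lfloor m/4\rfloor+1$ with a constant scalar curvature K\"ahler metric in every polarization. We also show that the barycentre condition alone is not sufficient for semisimple groups, and we determine, up to a borderline case, along which orbits a small modification can destroy properness.
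\end{abstract}

\maketitle

\section{Introduction}

The Yau--Tian--Donaldson conjecture relates constant scalar curvature K\"ahler (cscK) metrics to K-stability. Its uniform version has been proved \cite{Tr}, and its original version has been disproved \cite{Liu}. In both versions, stability is a condition on infinitely many degenerations. It is known to reduce to finitely many numbers in a few situations, such as toric Fano manifolds \cite{WZ}, Fano compactifications of groups \cite{De1} and manifolds of cohomogeneity one \cite{De4}; see \cite{De5} for a survey. This paper gives such a reduction for compactifications of groups, in classes that may be far from the first Chern class.

Let $G=K^{\mathbb C}$ be a connected reductive group of dimension $n$ and rank $r$. Let $(M,L)$ be a \emph{polarized compactification} of $G$. That is, $M$ is a smooth $G\times G$-equivariant compactification of $G$, and $L$ is a linearized ample $\mathbb Q$-line bundle. Let $\Phi_+$ be a system of positive roots, $2\rho$ their sum, and $\Xi$ the relative interior of the cone that they generate. The polytope $P$ of $(M,L)$ is invariant under the Weyl group $W$, and we may assume that the origin $O$ is an interior point. Let $P_+$ be the part of $P$ in the closed positive chamber. The facets of $P_+$ that do not lie in a Weyl wall are its \emph{outer facets}
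$$F_A\subset\{l_A=0\},\qquad l_A(y)=\lambda_A-\la u_A,y\ra ,$$
where $\lambda_A>0$ and $u_A$ is a primitive dominant cocharacter. Put
$$E_A=\conv(O,F_A),\qquad \Lambda_A=\frac{1+\la2\rho,u_A\ra}{\lambda_A},\qquad \pi(y)=\prod_{\alpha\in\Phi_+}\la\alpha,y\ra^2 .$$
With $V=\int_{P_+}\pi\,dy$, the average scalar curvature is
\begin{equation}\label{Sbar}
\bar S=\frac nV\sum_A\Lambda_A\int_{E_A}\pi\,dy .
\end{equation}
Let $bar$ be the barycentre of $\pi\,dy$ on $P_+$, and $\widetilde{bar}$ that of the measure which equals $\Lambda_A\pi\,dy$ on $E_A$. The subscript $ss$ denotes the semisimple component. We say that \emph{the K-energy is proper} if it is proper on the $K\times K$-invariant potentials modulo the centre $Z(G)$. Li, Zhou and Zhu proved the following result. (They use $2P_+$ in place of $P_+$.)

\begin{theo}[{\cite[Theorem 1.2]{LZZ}}]\label{thm:LZZ}
Assume that the Futaki invariant of $(M,L)$ vanishes, that
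\begin{equation}\label{LZZ1}
\min_A\Lambda_A\cdot\widetilde{bar}_{ss}-2\rho\in\Xi,\qquad \widetilde{bar}_{ss}-bar_{ss}\in\bar\Xi,
\end{equation}
and that
\begin{equation}\label{LZZ2}
(n+1)\min_A\Lambda_A>\bar S .
\end{equation}
Then the K-energy is proper.
\end{theo}

The toric case is due to Zhou and Zhu \cite{ZZ}. Delcroix gave criteria of the same type for horosymmetric and then spherical varieties \cite{De2,De3}; see also \cite{DJ}. The criterion of \cite{De3} assumes a pointwise inequality on $P_+$, recalled in Remark \ref{rem:Del}, and shows that stability is then equivalent to the \emph{barycentre condition}
\begin{equation}\label{bar}
\beta:=\frac1V\sum_A\big((n+1)\Lambda_A-\bar S\big)\int_{E_A}y\,\pi\,dy-2\rho\ \in\ \Xi .
\end{equation}
This condition is always necessary for properness. For $L=K_M^{-1}$ all $\Lambda_A$ equal $1$, and \eqref{bar} is the condition $bar\in2\rho+\Xi$ of \cite{De1}. Hypothesis \eqref{LZZ2} says that $(M,L)$ is close to this case: each $\Lambda_A$ must exceed $\frac n{n+1}$ times their mean, however little weight the facet $F_A$ carries.

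Our main purpose is to remove this restriction. Consider the function
$$q(y)=\la2\rho,\nabla\log\pi(y)\ra=4\sum_{\alpha\in\Phi_+}\frac{\la\alpha,\rho\ra}{\la\alpha,y\ra}.$$
It is convex on the positive chamber and equals $+\infty$ on the walls, and $q\pi$ is a polynomial. Fix $p\in\Int P_+$. For $z$ in the relative interior of a facet of $P_+$, write $z_t=p+t(z-p)$. Put $\kappa_p(z)=\pi(z)/l_A(p)$ if $z\in F_A$, and $\kappa_p(z)=0$ if $z$ lies in a wall. Define
$$T_p(z,s)=\kappa_p(z)+\int_s^1t^r\,\big((q-\bar S)\pi\big)(z_t)\,dt,\qquad 0\le s\le1 .$$
On each facet this is a polynomial in $(z,s)$.

\begin{theo}\label{thm:main}
Let $(M,L)$ be a polarized compactification of $G$. Suppose that for some $p\in\Int P_+$,
\begin{equation}\label{ray}
T_p(z,s)\ge0\quad\text{for all $z$ and all $s\in[0,1]$}.
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[(a)] the K-energy is proper;
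\item[(b)] $2\pi c_1(L)$ contains a cscK metric;
\item[(c)] the barycentre condition \eqref{bar} holds.
\end{itemize}
If $q(p)\le\bar S$, it is enough to check \eqref{ray} at $s=0$.
\end{theo}

The pointwise inequality of \cite{De3} implies \eqref{ray}. Taking $p$ proportional to $\rho$, we obtain the following form of Theorem \ref{thm:LZZ}.

\begin{cor}\label{cor:far}
Let $\Lambda>0$ be such that $\delta=n+1-\bar S/\Lambda$ lies in $[0,r+1]$, and put $p=2\rho/\Lambda$. Suppose that each outer facet satisfies either $\Lambda_A\ge\Lambda$ or
\begin{equation}\label{far}
\pi(z)\le\delta\int_0^1t^r\,\pi\big(p+t(z-p)\big)\,dt\qquad\text{for all }z\in F_A .
\end{equation}
Then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent. In particular they are equivalent whenever $(n+1)\min_A\Lambda_A\ge\bar S$.
\end{cor}

Thus \eqref{LZZ1} and the vanishing of the Futaki invariant are replaced by a necessary condition. Moreover, the facets that satisfy \eqref{far} may be omitted from the minimum in \eqref{LZZ2}. Nothing is assumed about their number or their normals. Condition \eqref{far} holds outside a dilate of the convex set
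$$\Omega=\{q<\bar S\},$$
and for fixed $\delta$ the dilation factor tends to $1$ as $r\to\infty$ (Proposition \ref{prop:dilate}).

The corollary can cover the whole ample cone of a manifold on which \eqref{LZZ2} never holds.

\begin{theo}\label{thm:Sp}
Let $G=Sp_{2m}(\mathbb C)$, with weight lattice $\mathbb Z^m$, and let $m$ be sufficiently large. Then {\rm(a)} and {\rm(b)} hold for every polarized compactification whose polytope satisfies
\begin{equation}\label{core}
\Big\{y\in[-1,1]^m:\ \sum_i|y_i|\le\tfrac34m\Big\}\subset P\subset[-1,1]^m .
\end{equation}
For each $1\le k\le m/4$, there is a non-Fano compactification $M_{m,k}$ of Picard number $k+1$ such that every polarization of $M_{m,k}$ satisfies {\rm(a)} and {\rm(b)}, and none satisfies \eqref{LZZ2}.
\end{theo}

One would like (c) to imply (a) with no further hypothesis, at least for semisimple groups. Our last result shows that this is false, and that the set $\Omega$ is responsible. Let $F$ be a face of $P$ on which some dominant vector attains its maximum exactly, and put $F_+=F\cap P_+$. Let $U$ be an open neighbourhood of $F_+$. We call a polarized compactification $(M',L')$ a \emph{modification supported in $U$} if its polytope satisfies $P'\subset P$ and $P'_+\setminus U=P_+\setminus U$.

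\begin{theo}\label{thm:mod}
Suppose that $G$ is semisimple, that the K-energy of $(M,L)$ is proper, and that $F$ has codimension at least two.
\begin{itemize}
\item[(1)] If $q>\bar S$ on $F_+$, then there is a neighbourhood $U$ such that every modification supported in $U$ has proper K-energy.
\item[(2)] If $q<\bar S$ at some point of $F_+$, then every neighbourhood $U$ supports a modification which satisfies \eqref{bar} and whose K-energy is unbounded below.
\end{itemize}
\end{theo}

Case (2) occurs for $G=PGL_2\times PGL_2$, $M=\mathbb P^3\times\mathbb P^3$ and $L=K_M^{-1}$, since $q=2$ at the vertex $4\rho$ and $\bar S=6$. The construction adapts Donaldson's unstable toric surfaces \cite[Section 7.2]{Do}. For a \emph{fixed} resolution of Fano type, properness near the pulled-back class is a theorem of Boucksom, Jonsson and Trusiani \cite{BJT}. In Theorems \ref{thm:Sp} and \ref{thm:mod}(1), a single region works for all $M'$ at once, and (2) shows that this is not automatic.

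We do not claim that \eqref{ray} is necessary or that the constant $\frac34$ is optimal. We also leave open whether \eqref{bar} is sufficient for all polarizations of wonderful compactifications.

Section 2 recalls how properness reduces to the positivity of a linear functional on convex functions. Theorem \ref{thm:main} and Corollary \ref{cor:far} are proved in Section 3, Theorem \ref{thm:Sp} in Section 4, and Theorem \ref{thm:mod} in Section 5.

\section{Preliminaries}

\subsection{Polarized compactifications}
We use the following facts from \cite{Ti,AB,Br}. Normal polarized compactifications of $G$ correspond to $W$-invariant rational polytopes of dimension $r$. The $G\times G$-orbits correspond to the $W$-orbits of faces, and the boundary divisors $D_A$ correspond to the outer facets. The local structure along an orbit depends only on the normal cone of its face. Adding $\sum c_AD_A$ to the line bundle replaces $\lambda_A$ by $\lambda_A+c_A$.

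A vector is \emph{central} if it is fixed by $W$, and an affine function is central if its gradient is. Condition \eqref{bar} says that $\la\beta,\xi\ra\ge0$ for all dominant $\xi$, with equality exactly when $\xi$ is central.

\subsection{The linear functional}
Let $\Gamma=\bigcup_AF_A$, and let $d\sigma_0$ be the Euclidean area measure. Put $d\sigma=d\sigma_0/|u_A|$ on $F_A$, and define
\begin{equation}\label{L}
\cL(u)=\int_\Gamma u\pi\,d\sigma+\int_{P_+}(q-\bar S)\,u\pi\,dy .
\end{equation}
The polynomial $\pi$ is homogeneous of degree $n-r$ and vanishes on the walls. For Lipschitz $u$, integration by parts therefore gives
$$\cL(u)=\sum_A\int_{E_A}\big[\la\Lambda_Ay-2\rho,\nabla u\ra+(n\Lambda_A-\bar S)u\big]\pi\,dy .$$
In particular,
\begin{equation}\label{Llin}
\cL(1)=0,\qquad \cL(\la\xi,\cdot\ra)=V\la\beta,\xi\ra .
\end{equation}

A convex function on $\Int P$ extends to $\partial P$ by taking limits along segments from an interior point, and the extension does not depend on that point. Let $\cC$ be the set of $W$-invariant convex functions $u$ with $\int_\Gamma|u|\pi\,d\sigma<\infty$. Their subgradients at points of $\Int P_+$ are dominant. We call $u$ \emph{normalized} if $u\ge u(O)=0$. Averaging a subgradient at $O$ over $W$, we see that any $u\in\cC$ can be normalized by subtracting a central affine function.

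Let $u\in\cC$ be normalized. The Lipschitz functions $u^t(y)=u(ty)$ increase to $u$ as $t\uparrow1$. Since $\la\rho,\nabla u^t\ra\ge0$ on $P_+$, integration by parts gives $\int_{P_+}qu^t\pi\,dy\le C\int_\Gamma u^t\pi\,d\sigma$. Hence $\cL(u)$ is finite and $\cL(u^t)\to\cL(u)$. From $u(tz)\le u(z)$ we also get, for $N\subset\Gamma$ and $0\le s<1$,
\begin{equation}\label{layer}
\int_{\{tz:\ z\in N,\ s\le t\le1\}}u\pi\,dy\le C(1-s)\int_Nu\pi\,d\sigma .
\end{equation}

A compact set $B\subset\Int P$ lies in the convex hull of finitely many interior points off the walls. By the mean value inequality at these points, every nonnegative $v\in\cC$ satisfies
\begin{equation}\label{local}
\sup_Bv\le C_B\int_{P_+}v\pi\,dy .
\end{equation}
Put
$$\|u\|=\inf_l\int_{P_+}\big(u+l-\min(u+l)\big)\pi\,dy,$$
where $l$ runs over the central linear functions. If $u$ is normalized, then $\nabla l$ is a subgradient at $O$ of $v=u+l-\min(u+l)$. So $|\nabla l|\le C\int_{P_+}v\pi\,dy$ by \eqref{local}. As $u\le v-l$, it follows that
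\begin{equation}\label{norm}
c\int_{P_+}u\pi\,dy\le\|u\|\le\int_{P_+}u\pi\,dy\qquad\text{for normalized }u .
\end{equation}

\subsection{Reduction of the K-energy}
Fix a $K\times K$-invariant K\"ahler metric $\omega_0\in2\pi c_1(L)$, and let $\mu$ be the K-energy and $J$ Aubin's functional. Properness means that $\mu(\phi)\ge\inf_{g\in Z(G)}f(J(\phi_g))$ for all invariant potentials $\phi$, where $f$ is continuous and $f(t)\to\infty$ as $t\to\infty$.

By \cite[Section 2.3]{LZZ}, invariant potentials $\phi$ correspond to their Legendre functions $u$, which we rescale to be defined on $P$. The set of these functions is stable under adding smooth $W$-invariant convex functions on $P$, and $Z(G)$ acts by adding central affine functions. By \cite[Proposition 3.1]{LZZ}, $\mu(\phi)=\cK(u)/V+\mathrm{const}$, where
$$\cK(u)=\cL(u)-\int_{P_+}\Big[\log\det(u_{ij})+2\sum_{\alpha\in\Phi_+}\log\big(1-e^{-\la\alpha,\nabla u\ra}\big)\Big]\pi\,dy .$$
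Let $u_0$ be the Legendre function of $\omega_0$. The bracket increases when a smooth $W$-invariant convex function $v$ is added to $u_0$. Therefore
\begin{equation}\label{mono}
\cK(u_0+v)\le\cK(u_0)+\cL(v).
\end{equation}
The formula for $J$ in the proof of \cite[Lemma 4.14]{LZZ}, together with $\sup\phi=\sup(u_0-u)$, gives $J(\phi)=\frac1V\int_{P_+}(u-\min u)\pi\,dy+O(1)$. Hence
\begin{equation}\label{J}
\inf_{g\in Z(G)}J(\phi_g)=\|u\|/V+O(1).
\end{equation}

The next proposition collects known results in the form that we need.

\begin{prop}\label{prop:red}
The following are equivalent:
\begin{itemize}
\item[(i)] the K-energy is proper;
\item[(ii)] $\cL\ge0$ on $\cC$, with equality exactly for central affine functions;
\item[(iii)] $\cL$ vanishes on central affine functions, and there is $\lambda>0$ such that $\cL(u)\ge\lambda\int_\Gamma u\pi\,d\sigma$ for all normalized $u\in\cC$;
\item[(iv)] $2\pi c_1(L)$ contains a cscK metric.
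\end{itemize}
They imply \eqref{bar}. If $\cL(u)<0$ for some $u\in\cC$, then the K-energy is unbounded below.
\end{prop}

\begin{proof}
Let $u\in\cC$. Mollifying $ju^t$ with $t$ close to $1$, we find smooth $W$-invariant convex functions $v_j$ with
$$\cL(v_j)\le j\cL(u)+1,\qquad \|v_j\|\ge cj\|u\|-1 .$$
By \eqref{mono}, $\mu$ is unbounded below if $\cL(u)<0$. If $\cL(u)=0$ and $u$ is not central affine, then $\cK(u_0+v_j)$ is bounded above while $\|u_0+v_j\|\to\infty$. By \eqref{J}, $\mu$ is not proper. So (i) implies (ii).

That (ii) implies (iii) is Donaldson's compactness argument \cite[Proposition 5.2.2]{Do}. Suppose that $u_k$ are normalized, $\int_\Gamma u_k\pi\,d\sigma=1$ and $\cL(u_k)\to0$. By \eqref{layer} and \eqref{local}, a subsequence converges locally uniformly on $\Int P$ to a normalized $u$, and $\int_{P_+}u_k\pi\,dy\to\int_{P_+}u\pi\,dy$. Since $u_k(z)\ge u_k(tz)$, we have $u\le\liminf u_k$ on $\Gamma$. Fatou's lemma gives $u\in\cC$ and $\cL(u)\le0$, so $u=0$. But then $\liminf\cL(u_k)\ge1$, a contradiction.

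That (iii) implies (i) is proved in \cite[Sections 4.2--4.4]{LZZ}. The hypotheses \eqref{LZZ1} and \eqref{LZZ2} enter there only through \cite[Proposition 4.3]{LZZ}, which is the inequality in (iii).

By \cite[Theorem 1.1]{De3} and Odaka's appendix to that paper, which rests on \cite{Li,CC}, (iv) holds if and only if there is $\epsilon>0$ such that $\cL(u)\ge\epsilon\|u\|$ for all rational piecewise linear $u\in\cC$. This follows from (iii) by \eqref{layer} and \eqref{norm}. It implies (ii) by \eqref{norm} and uniform approximation of $u^t$.

Finally, for dominant $\xi$ the function $\max_{w\in W}\la w\xi,y\ra$ belongs to $\cC$ and equals $\la\xi,y\ra$ on $P_+$. So (ii) and \eqref{Llin} give \eqref{bar}.
\end{proof}

\section{A criterion for properness of the K-energy}

\subsection{The functional $\cL$ along segments}
Fix $p\in\Int P_+$, and put $d\tau=\la z-p,\nu\ra\,d\sigma_0$ on $\partial P_+$, where $\nu$ is the outer unit normal. In the coordinates $y=z_t$ we have $dy=t^{r-1}dt\,d\tau$. On $F_A$ we have $d\tau=l_A(p)\,d\sigma$.

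\begin{lem}\label{lem:id}
Let $v$ be the difference of a function in $\cC$ and an affine function, with $v(p)=0$. Put $g_z(t)=v(z_t)/t$. Then
\begin{equation}\label{id}
\cL(v)=\int_{\partial P_+}\Big[T_p(z,0)\,g_z(0)+\int_0^1T_p(z,t)\,g_z'(t)\,dt\Big]d\tau(z).
\end{equation}
\end{lem}

\begin{proof}
By convexity, $g_z$ is nondecreasing, locally Lipschitz on $(0,1)$, and has a finite limit $g_z(0)$. For almost every $z$ the value $g_z(1)=v(z)$ is finite, and then $g_z$ is absolutely continuous on $[0,1]$. By \eqref{L},
$$\cL(v)=\int_{\partial P_+}\Big[\kappa_p(z)\,g_z(1)+\int_0^1t^r\big((q-\bar S)\pi\big)(z_t)\,g_z(t)\,dt\Big]d\tau(z).$$
The bracket equals $T_p(z,1)g_z(1)-\int_0^1\partial_tT_p(z,t)\,g_z(t)\,dt$. Integration by parts gives \eqref{id}.
\end{proof}

The next lemma uses the convexity of $q$ as in the cohomogeneity one case \cite{Hw,De4}.

\begin{lem}\label{lem:sign}
If $q(p)\le\bar S$, then $T_p(z,s)\ge\min\{T_p(z,0),\kappa_p(z)\}$ for all $s\in[0,1]$.
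\end{lem}

\begin{proof}
The set $\{s:q(z_s)\le\bar S\}$ is an interval containing $0$. Since
$$\partial_sT_p(z,s)=s^r\big((\bar S-q)\pi\big)(z_s),$$
the function $T_p(z,\cdot)$ is first nondecreasing and then nonincreasing. Its minimum is attained at an endpoint.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The last assertion follows from Lemma \ref{lem:sign}, because $\kappa_p\ge0$. By Proposition \ref{prop:red}, it remains to deduce (ii) of that proposition from \eqref{ray} and \eqref{bar}. Central affine functions satisfy $\cL=0$ by \eqref{Llin}.

Let $u\in\cC$, let $\xi$ be a subgradient of $u$ at $p$, and put
$$v(y)=u(y)-u(p)-\la\xi,y-p\ra\ge0 .$$
Then
$$\cL(u)=V\la\beta,\xi\ra+\cL(v).$$
The first term is nonnegative because $\xi$ is dominant. The second is nonnegative by \eqref{id}, because $g_z(0)\ge0$ and $g_z'\ge0$. Hence $\cL(u)\ge0$.

Suppose that $\cL(u)=0$. Then for every choice of $\xi$, the vector $\xi$ is central and both terms in \eqref{id} vanish for almost every $z$. The polynomial $T_p(z,\cdot)$ is not identically zero. Indeed, $T_p(z,1)>0$ if $z$ is in the relative interior of an outer facet, and $q(z_t)\to\infty$ as $t\to1$ if $z$ is in a wall. So $T_p(z,\cdot)$ has finitely many zeros, and $g_z$ is constant for almost every $z$.

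If $u$ is differentiable at $p$, then $g_z(0)=0$ for all $z$. Thus $v=0$, and $u$ is central affine.

Otherwise there are two subgradients $\xi\ne\xi'$. For the choice $\xi$ we have $g_z(0)\ge\la\xi'-\xi,z-p\ra$. Hence $T_p(z,0)=0$ for almost every $z$ with $\la\xi'-\xi,z-p\ra>0$. Exchanging $\xi$ and $\xi'$, we get $T_p(z,0)=0$ almost everywhere. By \eqref{id}, $\cL$ then vanishes on all affine functions, so $\beta=0$. Since $\beta\in\Xi$, the group $G$ is a torus. In that case $\pi=1$, $q=0$ and $r=n$, so $T_p(z,0)=0$ means $\kappa_p=\bar S/(n+1)$. This gives
$$0=\cL(1)=\int_{\partial P}\Big(\kappa_p-\frac{\bar S}n\Big)d\tau<0,$$
a contradiction. The theorem is proved. \qed

\begin{rem}\label{rem:Del}
Take $p$ as the base point in \cite[Theorem 1.2]{De3}. The hypothesis of that theorem is that, on the cone from $p$ over each facet of $P_+$,
\begin{equation}\label{pointwise}
D:=c\big((r+1)\pi+\la y-p,\nabla\pi\ra\big)+(q-\bar S)\pi\ge0 .
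\end{equation}
Here $c=1/l_A(p)$ for the facet $F_A$, and $c$ is a nonnegative constant for a facet in a wall. Integrating along the segment from $z_s$ to $z$, we find
$$T_p(z,s)=c\,s^{r+1}\pi(z_s)+\int_s^1t^rD(z_t)\,dt .$$
So \eqref{pointwise} implies \eqref{ray}.
\end{rem}

\subsection{The base point $2\rho/\Lambda$}
Let $\Lambda$, $\delta$ and $p$ be as in Corollary \ref{cor:far}. The point $p$ lies in the open chamber, but it is not assumed to lie in $P_+$. Since $q=\Lambda\la p,\nabla\log\pi\ra$ and $t(z-p)=z_t-p$, Euler's identity gives
\begin{equation}\label{euler}
t\,\frac d{dt}\log\pi(z_t)=n-r-\frac{q(z_t)}\Lambda .
\end{equation}
Also $q(p)=\Lambda(n-r)\le\bar S$, because $\delta\le r+1$.

\begin{proof}[Proof of Corollary \ref{cor:far}]
Let $\Gamma'$ be the union of the facets of $P_+$ whose defining inequality is strict at $p$. The definitions of $T_p$ and $d\tau$, and Lemma \ref{lem:sign}, make sense on $\Gamma'$. By \eqref{euler},
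$$t^r\big((q-\bar S)\pi\big)(z_t)=\Lambda\Big[\delta\,t^r\pi(z_t)-\frac d{dt}\big(t^{r+1}\pi(z_t)\big)\Big].$$
Therefore
\begin{equation}\label{T0}
T_p(z,0)=\kappa_p(z)-\Lambda\pi(z)+\Lambda\delta\int_0^1t^r\pi(z_t)\,dt .
\end{equation}
This is nonnegative on the walls, where $\pi(z)=0$, and on the facets that satisfy \eqref{far}. If $F_A\subset\Gamma'$ and $\Lambda_A\ge\Lambda$, then
$$0<\Lambda\,l_A(p)=1+(\Lambda-\Lambda_A)\lambda_A\le1 .$$
So $\kappa_p\ge\Lambda\pi$ on $F_A$, and \eqref{T0} is again nonnegative. By Lemma \ref{lem:sign}, $T_p\ge0$ on $\Gamma'\times[0,1]$. If $p\in\Int P_+$, then $\Gamma'=\partial P_+$ and Theorem \ref{thm:main} applies.

Otherwise $l_B(p)\le0$ for some $B$. Then $\la\rho,u_B\ra>0$, so $u_B$ is not central. The function $f(y)=\la u_B,p-y\ra$ is nonnegative on $P_+$. Up to a null set, $P_+$ is the set of points $z_t$ with $z\in\Gamma'$ and $s(z)\le t\le1$, for some function $s(z)\ge0$. We have $f(z_t)=tf(z)$. Discarding the boundary integrals outside $\Gamma'$, we get
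$$-V\la\beta,u_B\ra=\cL(f)\ge\int_{\Gamma'}f(z)\,T_p(z,s(z))\,d\tau\ge0 .$$
So (c) fails. By Proposition \ref{prop:red}, (a) and (b) fail as well.

For the last assertion take $\Lambda=\min_A\Lambda_A$. Then $\delta\ge0$ by assumption, and $\delta\le1$ by \eqref{Sbar}.
\end{proof}

\begin{prop}\label{prop:dilate}
Suppose that $0<\delta\le2$, and that $\epsilon>0$ and $\gamma=1+\epsilon$ satisfy
$$\frac{\delta\epsilon}{2\gamma^2}\exp\Big(\frac{3(r-1)\epsilon^2}{8\gamma}\Big)\ge1 .$$
Then the inequality in \eqref{far} holds at every $z\in P_+$ outside $p+\gamma(\Omega-p)$.
\end{prop}

\begin{proof}
We may assume that $\pi(z)>0$. The function $h(t)=q(z_t)/\Lambda-(n-r)$ is convex, and $h(0)=0$. Since $z_{1/\gamma}\notin\Omega$, we have $h(1/\gamma)\ge r+1-\delta\ge r-1$. So $h(t)\ge(r-1)\gamma t$ on $[1/\gamma,1]$. On this interval \eqref{euler} gives
$$\frac d{dt}\log\big(t^{r-1}\pi(z_t)\big)\le-(r-1)(\gamma t-1).$$
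Integrating from $t$ to $1$, we obtain
$$t^r\pi(z_t)\ge\frac{\pi(z)}\gamma\exp\Big(\frac{3(r-1)\epsilon^2}{8\gamma}\Big)\qquad\text{for }1\le\gamma t\le1+\frac\epsilon2 .$$
These values of $t$ form an interval of length $\epsilon/(2\gamma)$, and the claim follows.
\end{proof}

\section{Compactifications of the symplectic group}

Let $G=Sp_{2m}(\mathbb C)$. Then $r=m$ and $n=m(2m+1)$. The positive roots are $e_i\pm e_j$ for $i<j$, and $2e_i$. We have $\rho=(m,m-1,\dots,1)$, and the dominant cone is generated by the vectors $\varpi_j=e_1+\dots+e_j$.

The cube $[-1,1]^m$ is the polytope of the Lagrangian Grassmannian $LG(2m,4m)$. Its positive part is
$$\Delta=\{1\ge y_1\ge\dots\ge y_m\ge0\},$$
with the single outer facet $\{y_1=1\}$. Throughout this section,
$$\Lambda=2m+1,\qquad p=\frac{2\rho}\Lambda\in\Int\Delta,\qquad a(y)=\frac1m\sum_iy_i .$$
We write $\mathbb E$ for the mean over $\Delta$ with respect to $\pi\,dy$, and put $V_0=\int_\Delta\pi\,dy$.

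\subsection{Estimate of $q$ and $\pi$}

\begin{lem}\label{lem:q}
For large $m$, we have $q(y)\ge4.03\,m^3$ for all $y\in\Delta$ with $a(y)\ge0.74$.
\end{lem}

\begin{proof}
We may assume that $y$ is not on a wall. Collecting the coefficient of each $y_k$, we find
$$\sum_{i<j}\frac{y_i-y_j}{j(j-1)}=y_1-a(y)\le0.26 .$$
Moreover,
$$\sum_{i<j}\sqrt{\frac{j-i}{j(j-1)}}=\Big(\frac49+o(1)\Big)m^{3/2}.$$
By the Cauchy--Schwarz inequality, the contribution of the roots $e_i-e_j$ to $q$ is
$$4\sum_{i<j}\frac{j-i}{y_i-y_j}\ge\Big(\frac{64}{81\cdot0.26}-o(1)\Big)m^3 .$$
Since $y_i+y_j\le2$, the roots $e_i+e_j$ contribute at least $2\sum_{i<j}(\rho_i+\rho_j)=m^3-m$. Finally, $64/(81\cdot0.26)+1>4.038$.
\end{proof}

\begin{lem}\label{lem:decay}
For large $m$, every $z\in\Delta$ with $a(z)\ge\frac34$ satisfies
$$\pi(z)\le e^{-m^2/5000}\,\pi(z_t)\qquad\text{for }0.96\le t\le0.98 .$$
\end{lem}

\begin{proof}
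We may assume that $\pi(z)>0$. Since $a(p)>\frac12$, we have $a(z_t)\ge0.74$ for $t\ge0.96$. For such $t$, \eqref{euler} and Lemma \ref{lem:q} give
$$t\,\frac d{dt}\log\pi(z_t)\le2m^2-\frac{4.03\,m^3}{2m+1}\le-\frac{m^2}{100}.$$
Now integrate from $t$ to $1$.
\end{proof}

\subsection{The barycentre of the cube}
For the cube, the vector in \eqref{bar} is $\beta_0=\Lambda\,\mathbb Ey-2\rho$. We need a quantitative form of the fact that it lies in $\Xi$. The proof is the usual integration by parts for Selberg-type integrals.

\begin{lem}\label{lem:beta}
For $1\le j\le m$ we have $\la\beta_0,\varpi_j\ra\ge\dfrac2{(n+1)(n+2)}$.
\end{lem}

\begin{proof}
The vector field $(1-y_i^2)\pi\,e_i$ has no flux through $\partial\Delta$. Hence
$$\mathbb E\Big[-y_i+\frac{1-y_i^2}{y_i}+\sum_{j\ne i}\Big(\frac{1-y_i^2}{y_i-y_j}+\frac{1-y_i^2}{y_i+y_j}\Big)\Big]=0 .$$
We substitute
$$\frac{1-y_i^2}{y_i\mp y_j}=\frac{1\mp y_iy_j}{y_i\mp y_j}-y_i,\qquad \frac{1-y_i^2}{y_i}=\frac{1+y_i^2}{y_i}-2y_i .$$
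The result is $(2m+1)\,\mathbb Ey=\sum_{\alpha\in\Phi_+}(\mathbb Ec_\alpha)\,\alpha$, where
$$c_{e_i\mp e_j}=1+\frac{(1-y_i)(1\pm y_j)}{y_i\mp y_j},\qquad c_{2e_i}=1+\frac{(1-y_i)^2}{2y_i}.$$
Thus $\beta_0=\sum_\alpha(\mathbb Ec_\alpha-1)\,\alpha$, and all the coefficients are nonnegative. Keeping only $\alpha=2e_1$, we get $\la\beta_0,\varpi_j\ra\ge\mathbb E(1-y_1)^2$. By homogeneity, $y_1$ has density $nt^{n-1}$ on $[0,1]$. So $\mathbb E(1-y_1)^2=2/((n+1)(n+2))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Sp}}
Let $P$ satisfy \eqref{core}. All the estimates below are uniform in $P$.

One outer facet is $F_1=P_+\cap\{y_1=1\}$, and $\Lambda_1=\Lambda$. The other outer facets lie in $\{a\ge\frac34\}$, because $P_+$ and $\Delta$ agree on $\{a<\frac34\}$. Each $u_A$ has nonnegative integer entries; let $s_A\ge1$ be their sum. Since $\frac34\varpi_m\in P$, we have $\lambda_A\ge\frac34s_A$. Also $1+\la2\rho,u_A\ra\le\Lambda s_A$. Hence
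\begin{equation}\label{Lbound}
0<\Lambda_A\le\tfrac43\Lambda .
\end{equation}

We first show that $\Delta\setminus E_1$ has negligible weight. Let $\Pi=\pi(y^*)$ be the maximum of $\pi$ on $\Delta$. On the simplex $(1-\frac1n)y^*+\frac1n\Delta$ we have $\pi\ge(1-\frac1n)^{n-r}\Pi\ge\Pi/e$. So
$$V_0\ge e^{-1}n^{-m}\,\Pi\operatorname{vol}(\Delta).$$
A point of $\Delta\setminus E_1$ has the form $tz$, where $t\le1$, $z\in\Delta$ and $a(z)>\frac34$. By Lemma \ref{lem:decay} and homogeneity, $\pi\le e^{-m^2/5000}\Pi$ at such a point. Therefore
$$\int_{\Delta\setminus E_1}\pi\,dy\le e\,n^me^{-m^2/5000}\,V_0 .$$
The factor in front of $V_0$ tends to zero faster than any power of $m$. Up to a null set, $\Delta\setminus E_1$ contains all the cones $E_A$ with $A\ne1$. By \eqref{Sbar}, \eqref{bar} and \eqref{Lbound},
\begin{equation}\label{close}
|\bar S-n\Lambda|+|\beta-\beta_0|=O(m^{-N})\qquad\text{for every }N .
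\end{equation}

Lemma \ref{lem:beta} and \eqref{close} give $\beta\in\Xi$ for large $m$. By \eqref{close} we also have $\frac12\le\delta\le2$. For $z\in F_A$ with $A\ne1$, Lemma \ref{lem:decay} gives
$$\delta\int_0^1t^m\pi(z_t)\,dt\ge0.01\cdot0.96^m\,e^{m^2/5000}\,\pi(z)\ge\pi(z).$$
So Corollary \ref{cor:far} applies, and (a) and (b) hold.

Now let $1\le k\le m/4$ and $l=m-k$. Let $M_{m,k}$ be the normal compactification with polytope $\conv(W\lambda)$, where $\lambda=\varpi_l+\dots+\varpi_m$. It has a single closed orbit. The normal cone at $\lambda$ is generated by
$$e_1,\dots,e_l,\ \varpi_{l+1},\dots,\varpi_m .$$
These vectors form a basis of $\mathbb Z^m$, and the stabilizer $S_l$ of $\lambda$ in $W$ permutes the first $l$ of them. By the local structure theorem \cite{Ti}, the slice at the closed orbit is the embedding $\mathrm{Mat}_l\times\mathbb C^k$ of the Levi subgroup $GL_l\times(\mathbb C^*)^k$. So $M_{m,k}$ is smooth. Its $k+1$ boundary divisors correspond to $\varpi_1,\varpi_{l+1},\dots,\varpi_m$. They form a basis of the Picard group, because $G$ is semisimple and simply connected.

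The polytopes of all polarizations of $M_{m,k}$ have the same normal fan. After rescaling, such a polytope is $P=\conv(W\lambda')$, where $\lambda'=\sum_{j\ge l}c_j\varpi_j$, $c_j>0$ and $\sum c_j=1$. Then $P\subset[-1,1]^m$. The vector $\lambda'-\varpi_l$ has nonnegative entries, so it lies in $\bar\Xi$. Hence $P$ contains
$$\conv(W\varpi_l)=\Big\{y\in[-1,1]^m:\ \sum_i|y_i|\le l\Big\}.$$
As $l\ge\frac34m$, condition \eqref{core} holds.

Finally, the facet with normal $\varpi_m$ has
$$\Lambda_A=\frac{1+m(m+1)}{\lambda_A}\le\frac43(m+2),$$
whereas $\bar S/(n+1)=2m+O(1)$. So \eqref{LZZ2} fails for every polarization. It would hold for $K_M^{-1}$ if this bundle were ample, so $M_{m,k}$ is not Fano. \qed

\begin{rem}
With the base point $p$ used above, the pointwise inequality \eqref{pointwise} also fails on $M_{m,k}$. At $y=p$ it requires $\Lambda\,l_A(p)\le(r+1)/(r+1-\delta)$. For the facet with normal $\varpi_m$, the left side is at least $\frac12m^2-\frac14m$.
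\end{rem}

\section{Modifications along an orbit}

In this section $G$ is semisimple, so the only central affine functions are the constants. Let $(M,L)$ and $F$ be as in Theorem \ref{thm:mod}. Primes denote the data of a modification.

\begin{lem}\label{lem:cont}
As $U$ shrinks to $F_+$, we have $\bar S'\to\bar S$ and $\beta'\to\beta$, uniformly over all modifications supported in $U$.
\end{lem}

\begin{proof}
The polytopes $P'$ and $P$ agree outside $W\bar U$. Since $P'\subset P$ are convex, the area of $\partial P'$ is at most that of $\partial P$. So the area of $\partial P'\cap W\bar U$ is at most that of $\partial P\cap W\bar U$. The latter tends to zero, because $F$ has codimension at least two. Moreover $d\sigma'\le C\,d\sigma_0$, where $C$ depends only on the lattice. The lemma now follows from \eqref{L} and \eqref{Llin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}(1)]
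Suppose that the assertion is false. Then there are neighbourhoods $U_k$ shrinking to $F_+$, and modifications supported in $U_k$ whose K-energy is not proper. We denote their data by $P_k$, $\Gamma_k$, $\bar S_k$ and $\cL_k$. By Proposition \ref{prop:red}, there are normalized functions $u_k$ on $P_k$ with
$$\cL_k(u_k)\le0,\qquad\int_{P_{k,+}}u_k\pi\,dy=1 .$$
In particular $\int_{\Gamma_k}u_k\pi\,d\sigma\le\bar S_k$, which is bounded by Lemma \ref{lem:cont}.

Every compact subset of $\Int P$ lies in $\Int P_k$ for large $k$. By the argument for \eqref{local}, a subsequence of $u_k$ converges locally uniformly on $\Int P$ to a normalized function $u$. On $\Gamma\setminus F_+$ we have $u\le\liminf u_k$. By Fatou's lemma, $u\in\cC$ and $\int_{P_+}u\pi\,dy\le1$.

Choose $\eta>0$, $t_0<1$ and a neighbourhood $N$ of $F_+$ in $\Gamma$ such that $q\ge\bar S+2\eta$ on
$$D=\{tz:\ z\in N,\ t_0\le t\le1\}.$$
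For large $k$ we have $\bar U_k\cap P_+\subset D$ and $\bar S_k\le\bar S+\eta$. Applying \eqref{layer} to $\Gamma\setminus N$, we see that
$$\int_{P_+\setminus D}u_k\pi\,dy\to\int_{P_+\setminus D}u\pi\,dy .$$
Now write
\begin{align*}
\cL_k(u_k)={}&\int_{\Gamma_k}u_k\pi\,d\sigma+\int_{P_{k,+}}\big(q-(\bar S_k+\eta)\mathbf 1_D\big)u_k\pi\,dy\\
&-(\bar S_k+\eta)\int_{P_+\setminus D}u_k\pi\,dy+\eta .
\end{align*}
The first two integrands are nonnegative, so Fatou's lemma gives
$$0\ge\cL(u)+\eta\Big(1-\int_{P_+}u\pi\,dy\Big).$$
Hence $\cL(u)\le0$, and $u=0$ by Proposition \ref{prop:red}. But then $\eta\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}(2)]
Choose $z\in F_+$ and $\eta>0$ with $q(z)<\bar S-2\eta$. The cone $\Xi$ is open and contains $\beta$. By Lemma \ref{lem:cont}, we may shrink $U$ so that every modification supported in $U$ has $\beta'\in\Xi$ and $\bar S'\ge\bar S-\eta$. By Proposition \ref{prop:red}, it suffices to find such a modification with $\cL'(u)<0$ for some $u$.

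\smallskip
\emph{Step 1: a corner with small boundary measure.}
Let $\xi_0$ be a dominant vector that attains its maximum on $P$ exactly along $F$. Choose a rational point $x\in\Int P_+$ near $z$, and linearly independent strictly dominant vectors $\xi_1,\dots,\xi_r$ near $\xi_0$. By compactness we can arrange that $q(x)<\bar S-2\eta$ and
$$P_+\cap\{\la\xi_i,y-x\ra\ge0\}\subset U\qquad\text{for all }i .$$
Let
$$P''=P\cap\bigcap_{i}\bigcap_{w\in W}\{\la w\xi_i,y\ra\le\la\xi_i,x\ra\}.$$
Then $P''_+=P_+\cap\bigcap_i\{\la\xi_i,y-x\ra\le0\}$, and $x$ is a vertex of $P''$. On $P''_+$ define
$$u(y)=\max\{0,\ \la\xi_1+\dots+\xi_r,y-x\ra+\epsilon\}.$$
Its gradients are dominant, so it extends to a $W$-invariant convex function. Fix $\epsilon>0$ so small that the support of $u$ in $P''_+$ is a simplex contained in $\Int P_+\cap\{q<\bar S-2\eta\}$.

These properties persist under small perturbations of the $\xi_i$. Under such perturbations $\int_{P''_+}u\pi\,dy$ stays bounded below, and $\int_{\Gamma''}u\pi\,d\sigma_0$ stays bounded above. We may therefore take the $\xi_i$ to be positive multiples of primitive lattice vectors that are so long that
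\begin{equation}\label{small}
\int_{\Gamma''}u\pi\,d\sigma<\eta\int_{P''_+}u\pi\,dy .
\end{equation}

\emph{Step 2: resolution.}
Let $(X,L'')$ be the normal polarized compactification with polytope $P''$. A face of $P''$ that is not contained in a new facet has the same normal cone as a face of $P$. So $X$ is smooth along the corresponding orbit. Let $f:M'\to X$ be an equivariant resolution obtained by blowing up over the singular locus \cite{Ko}. There is an effective exceptional divisor $E$ such that $L'=f^*L''-tE$ is ample for all small rational $t>0$.

The polytope $P'_+$ is obtained from $P''_+$ by imposing finitely many inequalities
$$\la u_B,y\ra\le\max_{P''}\la u_B,\cdot\ra-te_B,\qquad e_B\ge0,$$
one for each exceptional divisor. Each $u_B$ attains its maximum along a face of codimension at least two that lies in a new facet. Hence, for small $t$, $(M',L')$ is a modification supported in $U$. The areas of the additional facets tend to zero with $t$, so \eqref{small} still holds for $P'$ when $t$ is small. On the support of $u$ we have $q-\bar S'\le-\eta$. By \eqref{L}, $\cL'(u)<0$.
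\end{proof}

\end{document}
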